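\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]

\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Multiplier ideals and lattice points]{The Poincar\'e series of multiplier
ideals of a simple complete ideal, by cutting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Galindo and Monserrat for the Poincar\'e
series of multiplier ideals of a simple complete ideal on a smooth complex
surface. The colength of a multiplier ideal is the number of lattice points in
finitely many triangles, and each blow-up cuts an isosceles piece off one of
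them. J\"arvilehto's description of the jumping numbers is obtained as a
consequence.
\end{abstract}

\maketitle

\section{Introduction}

An ideal on a smooth complex variety determines a decreasing family of multiplier
ideals, indexed by a positive parameter \cite[Ch.~9]{la}. The values of the
parameter at which the family drops are the jumping numbers \cite{elsv}. For an
ideal of finite colength each drop has finite dimension, called the multiplicity
of the jumping number. In the monomial case, Howald's theorem \cite{ho} reduces
the computation of these invariants to counting lattice points.

Let $\wp$ be a simple complete ideal in the local ring of a smooth surface.
J\"arvilehto \cite{ja} expressed its jumping numbers in terms of the maximal
contact values of the associated valuation; see also Naie \cite{na} and Tucker
\cite{tu} for plane branches. Galindo and Monserrat \cite{gm} collected the
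multiplicities in a Poincar\'e series and proved an explicit rational formula for
it. Their proof starts from J\"arvilehto's theorem and determines which
exceptional divisors contribute each jumping number. It also uses generating
sequences of valuations and the results of Budur \cite{bu} and Saito \cite{sa} on
the Hodge spectrum.

The simplest approach we know of in the later literature is that of
Alberich-Carrami\~nana, \`Alvarez Montaner, Dachs-Cadefau and Gonz\'alez-Alonso
\cite{aadg}, extended to all normal surface singularities in \cite{kln}. From
local vanishing and Riemann--Roch they obtain each multiplicity as a sum of
fractional parts over the components of a jumping divisor. This gives rationality
at once (for higher dimensions see \cite{an,pa}). To reach the explicit formula of
\cite{gm} from there, one must still sort out which components matter and evaluate
the fractional parts at their neighbors. In \cite{sa,na} that evaluation is done
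with continued fractions.

The proof below avoids both tasks by computing the colength of a multiplier ideal
rather than its jumps. The colength is a sum of triangular numbers, one for each
blow-up. Our observation is that these numbers count the lattice points in the
pieces into which Euclid's algorithm cuts certain right triangles, so the sum
telescopes. One change of variables then gives the series. There is no discussion
of contributing divisors, and we use no continued fractions, generating sequences
or Hodge theory. We do not assume J\"arvilehto's theorem. Besides Zariski's
description of simple ideals and the elementary properties of blow-ups, we quote
only Serre's vanishing theorem and the cohomology of line bundles on
$\mathbb{P}^1$.

The ingredients have earlier sources. The expression of the colength by
Riemann--Roch (Theorem~\ref{DOS}) is known, see \cite[\S4]{aadg} and
\cite[\S3]{kln}, and we prove it by the usual method for vanishing theorems on
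surfaces, which goes back to Laufer \cite{lau} and Sakai \cite{sak}. The link
between blow-ups and Euclid's algorithm (Lemma~\ref{euclid}) is classical
\cite{ca,spi}. The dissection of a right triangle into isosceles ones is familiar
from lattice point counting and from the weight expansions of symplectic geometry
\cite{mc}. Formula \eqref{closed} is an analogue of the known additivity formulae
for the spectrum of a curve \cite{sss,ke,sa}, and the Newton polygons of
successive toric modifications are used in \cite{gggr} to describe the multiplier
ideals of a curve. We have not found the present argument in the literature.

Section~\ref{results} fixes the notation and states the results.
Section~\ref{proofs} contains the proofs.

\section{Results}\label{results}

Let $R$ be the local ring of a smooth complex algebraic surface at a closed point,
and let $\wp$ be a simple complete ideal of finite colength in $R$. By Zariski's
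theory \cite[App.~5]{zs}, \cite{li}, $\wp$ corresponds to a sequence of point
blow-ups
\[
\pi:X=X_n\longrightarrow X_{n-1}\longrightarrow\cdots\longrightarrow
X_0=\operatorname{Spec}R
\]
with the following properties. Write $Q_j\in X_{j-1}$ for the $j$th center, and
$E_j$ for the exceptional curve it creates and for the strict transforms of that
curve. Then $Q_{j+1}\in E_j$ for $j<n$, and $\wp\OO_X=\OO_X(-D)$, where
$D=\sum a_jE_j$ satisfies
\[
D\cdot E_j=0\quad(j<n),\qquad D\cdot E_n=-1 .
\]
The valuation $\nu$ of $\wp$ is the order of vanishing along $E_n$. Its center on
$X_{j-1}$ is $Q_j$, whose maximal ideal we denote by $\mm_j$.

The total transforms $E_j^*$ on $X$ form a basis of the group of divisors with
exceptional support. One has $E_j^*\cdot E_l^*=-\delta_{jl}$, and the relative
canonical divisor is $K=\sum E_j^*$. Write $j\to l$ when $l<j$ and $Q_j$ lies on
$E_l$. In this basis, the $j$th coordinate of $\sum d_lE_l$ is
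$d_j-\sum_{j\to l}d_l$. The $j$th coordinate of $D$ is $-D\cdot E_j^*$, which is
the coefficient of $E_n$ in $E_j^*$, namely $\nu(\mm_j)$. Hence
\begin{equation}\label{prox}
a_j=\nu(\mm_j)+\sum_{j\to l}a_l .
\end{equation}

The point $Q_j$ is \emph{satellite} if it lies on two exceptional curves, and
\emph{free} otherwise. Let $st_1<\dots<st_{g^*}$ be the indices $j<n$ for which
$Q_j$ is satellite and $Q_{j+1}$ is free; these are the star vertices of the dual
graph. Put $st_0=0$, $st_{g^*+1}=n$ and
\[
\Gamma_i=\{j\mid st_{i-1}<j\le st_i\},\qquad 1\le i\le g^*+1 .
\]
The points indexed by $\Gamma_i$ consist of a nonempty run of free points followed
by a run of satellite points, which can be empty only for $i=g^*+1$. Let $l_i$ be
the index of the last free point in $\Gamma_i$, and let $l_0=1$. The numbers
\[
\bb_i=a_{l_i},\qquad 0\le i\le g^*+1,
\]
are the \emph{maximal contact values} of $\nu$, as in \cite[\S2]{gm}. (If $Q_n$ is
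satellite, the list there has the further term $a_n$, which we do not need.) Set
$e_i=\gcd(\bb_0,\dots,\bb_i)$ and $n_i=e_{i-1}/e_i$. With $p,q,r$ denoting
integers, define
\begin{align*}
\HH_i&=\Big\{\frac{p}{e_{i-1}}+\frac{q}{\bb_i}+\frac{r}{e_i}\ \Big|\
p,q\ge1,\ r\ge0,\ \frac{p}{e_{i-1}}+\frac{q}{\bb_i}\le\frac1{e_i}\Big\},
\quad 1\le i\le g^*,\\
\HH_{g^*+1}&=\Big\{\frac{p}{e_{g^*}}+\frac{q}{\bb_{g^*+1}}\ \Big|\ p,q\ge1\Big\}.
\end{align*}

For a real number $c\ge0$, the \emph{multiplier ideal} of $\wp$ with exponent $c$
is
\[
\J(\wp^c)=H^0\big(X,\OO_X(K-\lfloor cD\rfloor)\big)\subseteq R .
\]
A number $\iota>0$ is a \emph{jumping number} if
$\J(\wp^{\iota-\varepsilon})\ne\J(\wp^\iota)$ for all small $\varepsilon>0$. Let
$\HH$ be the set of jumping numbers.

\begin{de}[\cite{gm}]
The \emph{Poincar\'e series of multiplier ideals} of $\wp$ is
\[
P_\wp(t)=\sum_{\iota\in\HH}
\dim_\C\frac{\J(\wp^{\iota-\varepsilon})}{\J(\wp^\iota)}\;t^\iota ,
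\]
with $\varepsilon>0$ sufficiently small in each term.
\end{de}

The main theorem of \cite{gm} is the second assertion of the following statement.
The first is J\"arvilehto's theorem \cite{ja}.

\begin{theo}\label{UNO}
One has $\HH=\bigcup_{i=1}^{g^*+1}\HH_i$, and
\[
P_\wp(t)=\frac1{1-t}\sum_{i=1}^{g^*}\ \sum_{\iota\in\HH_i,\ \iota<1}t^\iota
+\Big(\frac1{1-t}+\frac{t}{(1-t)^2}\Big)\sum_{\iota\in\Omega}t^\iota ,
\]
where
$\Omega=\{\iota\in\HH_{g^*+1}\mid \iota\le2,\ \iota-1\notin\HH_{g^*+1}\}$.
\end{theo}

In particular, $P_\wp$ is a rational function of the fractional powers
$t^{1/(e_{i-1}\bb_i)}$, $1\le i\le g^*+1$. We deduce the theorem from two
expressions for the colength of $\J(\wp^c)$.

\begin{theo}\label{DOS}
Let $c\ge0$ and $k_j=\lfloor ca_j\rfloor-\sum_{j\to l}\lfloor ca_l\rfloor$. Then
\[
\dim_\C R/\J(\wp^c)=\sum_{j=1}^n\binom{k_j}{2}.
\]
\end{theo}

For positive integers $u,v$, let $L_c(u,v)$ be the number of pairs of positive
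integers $(p,q)$ with $p/u+q/v\le c$.

\begin{theo}\label{TRES}
For every $c>0$,
\[
\dim_\C R/\J(\wp^c)=\sum_{i=1}^{g^*+1}L_c(e_{i-1},\bb_i)
-\sum_{i=1}^{g^*}L_c(e_i,n_i\bb_i).
\]
\end{theo}

\noindent{\it Example.} Suppose that the values $\nu(\mm_j)$ are $4,2,2,1,1$. Then
$g^*=1$ and $(\bb_0,\bb_1,\bb_2)=(4,6,13)$. For $c=2$, Theorem~\ref{DOS} gives the
colength $28+6+6+1+1=42$, and Theorem~\ref{TRES} gives
$L_2(4,6)+L_2(2,13)-L_2(2,12)=40+38-36=42$.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{DOS}}

All divisors in this subsection have exceptional support.

\begin{lem}\label{descent}
Let $c\ge0$, and let $G\ge\lfloor cD\rfloor$ be an integral divisor different from
$\lfloor cD\rfloor$. Then $G\cdot E<0$ for some component $E$ of
$G-\lfloor cD\rfloor$.
\end{lem}

\begin{proof}
Write $G-cD=A-B$, with $A$ and $B$ effective real divisors without common
components. Then $A$ has the same support as $G-\lfloor cD\rfloor$. The
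intersection form is negative definite, so
$G\cdot A=c\,D\cdot A+A^2-A\cdot B\le A^2<0$.
\end{proof}

For an integral divisor $G\ge0$ put
\[
I_G=H^0(X,\OO_X(K-G))\subseteq R,\qquad \chi(G)=\tfrac12\,G\cdot(K-G),
\]
and call $G$ \emph{good} if $H^1(X,\OO_X(K-G))=0$. Suppose that $G$ is good and
that $E$ is a component of $G$ with $G\cdot E<0$. Since $(K+E)\cdot E=-2$, there
is an exact sequence
\[
0\to\OO_X(K-G)\to\OO_X(K-G+E)\to\OO_{\mathbb{P}^1}(-2-G\cdot E)\to0 .
\]
Its last term has degree at least $-1$. Therefore $G-E$ is good, and
\begin{equation}\label{step}
\dim_\C I_{G-E}/I_G=-1-G\cdot E=\chi(G)-\chi(G-E).
\end{equation}

The divisor $W=\sum w_jE_j^*$, with $w_1\gg\dots\gg w_n>0$, has positive
coefficients, and $-W$ is ample. By Serre's vanishing theorem, a large multiple of
$W$ is a good divisor $G\ge\lfloor cD\rfloor$. Lemma~\ref{descent} lets us descend
from $G$ to $\lfloor cD\rfloor$ by steps of the above kind, so $\lfloor cD\rfloor$
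is good. The same lemma with $c=0$ lets us continue from $\lfloor cD\rfloor$ down
to $0$. Adding \eqref{step} along this second descent, and using $I_0=R$, we get
$\dim_\C R/\J(\wp^c)=\chi(\lfloor cD\rfloor)$. Finally,
$\lfloor cD\rfloor=\sum k_jE_j^*$ and $K=\sum E_j^*$, so
$\chi(\lfloor cD\rfloor)=\sum k_j(k_j-1)/2$. \qed

\subsection{Proof of Theorem \ref{TRES}}

We first recall how the blow-ups follow Euclid's algorithm. Call a regular system
of parameters $(x,y)$ at $Q_j$ \emph{adapted} if every exceptional curve through
$Q_j$ is one of the axes $x=0$, $y=0$. Its \emph{type} is $(\alpha,\gamma;u,v)$,
where $u=\nu(x)$, $v=\nu(y)$, and $\alpha,\gamma$ are the coefficients in $D$ of
the axes $x=0$, $y=0$. An axis that is not exceptional has coefficient $0$.

Exchange $x$ and $y$ if necessary, so that $u\le v$. Then $\nu(\mm_j)=u$, and
\eqref{prox} gives
\begin{equation}\label{local}
a_j=\alpha+\gamma+u,\qquad
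k_j=\lfloor c(\alpha+\gamma+u)\rfloor-\lfloor c\alpha\rfloor-\lfloor c\gamma\rfloor .
\end{equation}
If $u=v$, then either $j=n$, or $Q_{j+1}$ lies on the strict transform of neither
axis and so is free. If $u<v$, then $j<n$ and $(x,y/x)$ is adapted at $Q_{j+1}$.
The type changes by the rule
\begin{equation}\label{rule}
(\alpha,\gamma;u,v)\longmapsto(\alpha+\gamma+u,\gamma;u,v-u),
\end{equation}
which preserves both $\gcd(u,v)$ and $\alpha u+\gamma v+uv$.

Put $b_0=0$ and $b_i=n_i\bb_i$ for $i\ge1$. Note that $e_i$ divides $b_i$.

\begin{lem}\label{euclid}
For $1\le i\le g^*+1$, the first point of $\Gamma_i$ has adapted parameters of
type $(b_{i-1},0;e_{i-1},\bb_i-b_{i-1})$. Iterating \eqref{rule}, with exchanges
when needed, gives adapted parameters at all the points of $\Gamma_i$, and $u=v$
holds exactly at the last one. Moreover, $\nu(\mm_{st_i})=e_i$ and $a_{st_i}=b_i$.
In particular, $e_{g^*+1}=\nu(\mm_n)=1$.
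\end{lem}

\begin{proof}
We use induction on $i$. Write $s=st_{i-1}+1$, $l=l_i$, $e=e_{i-1}$ and
$b=b_{i-1}$. If $i=1$, let $x$ be a parameter at $Q_1$ of value
$\nu(\mm_1)=a_1=e$. If $i>1$, let $x$ be an equation of $E_{s-1}$ at $Q_s$, so
that $\nu(x)=\nu(\mm_{s-1})=e$. Complete $x$ to a system of parameters $(x,y)$.
The points $Q_s,\dots,Q_l$ are free. Hence, after subtracting from $y$ a
polynomial in $x$, we may assume that $(x,y/x^{j-s})$ is a system of parameters at
$Q_j$ for $s\le j\le l$. With $w=\nu(y)$, it is adapted of type
\[
\big(b+(j-s)e,\ 0;\ e,\ w-(j-s)e\big).
\]

For $s\le j<l$ the second value exceeds the first, because
$y/x^{j-s+1}\in\mm_{j+1}$. For $l\le j<st_i$ the two values differ, because
$Q_{j+1}$ is satellite. So the iteration reaches $j=st_i$, and there the values
agree. This is clear if $j=n$. If $j<n$, both axes at $Q_j$ are exceptional, and
different values would make $Q_{j+1}$ satellite.

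At $Q_l$ the second value is at most the first, since otherwise $Q_{l+1}$ would be
a free point of $\Gamma_i$. Thus \eqref{local} gives $\bb_i=a_l=b+w$, and the type
at $Q_s$ is as stated. At $Q_{st_i}$ both values equal
$\gcd(e,\bb_i-b)=\gcd(e,\bb_i)=e_i$. Comparing $\alpha u+\gamma v+uv$ at $Q_s$ and
at $Q_{st_i}$ gives $e\bb_i=e_i\,a_{st_i}$, that is, $a_{st_i}=b_i$.
\end{proof}

Now fix $c>0$. To a type $(\alpha,\gamma;u,v)$ we attach a right triangle with
corner $(c\alpha,c\gamma)$, and we count its lattice points. Precisely, let
$N(\alpha,\gamma;u,v)$ be the number of $(\xi,\eta)\in\Z^2$ for which
$\xi'=\xi-c\alpha$ and $\eta'=\eta-c\gamma$ satisfy
\begin{equation}\label{triangle}
\xi'>0,\qquad \eta'>0,\qquad u\xi'+v\eta'\le cuv .
\end{equation}
This number is unchanged when $(\alpha,u)$ and $(\gamma,v)$ are exchanged, and it
is zero when $u>0=v$. The key point is that one blow-up cuts one isosceles
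triangle off \eqref{triangle}; see Figure~\ref{cut}.

\begin{figure}[ht]
\centering
\unitlength=1mm
\begin{picture}(108,28)(-8,-5)
\put(0,0){\line(1,0){50}}\put(0,0){\line(0,1){20}}
\put(0,20){\line(5,-2){50}}\put(0,20){\line(1,-1){20}}
\put(3,4){$\binom{k}{2}$}
\put(-6,19){$cu$}\put(18,-4){$cu$}\put(48,-4){$cv$}
\put(50,10){\vector(1,0){10}}
\put(68,0){\line(1,0){30}}\put(68,0){\line(0,1){20}}
\put(68,20){\line(3,-2){30}}
\put(62,19){$cu$}\put(90,-4){$c(v-u)$}
\end{picture}
\caption{Remove the isosceles triangle and shear what is left.}\label{cut}
\end{figure}

\begin{lem}\label{cutting}
Let $0<u\le v$, $a=\alpha+\gamma+u$ and
$k=\lfloor ca\rfloor-\lfloor c\alpha\rfloor-\lfloor c\gamma\rfloor$. Then
\[
N(\alpha,\gamma;u,v)=\binom k2+N(a,\gamma;u,v-u).
\]
\end{lem}

\begin{proof}
Put $\zeta=\xi+\eta$ and $\zeta'=\zeta-ca=\xi'+\eta'-cu$. We split the lattice
points according to the sign of $\zeta'$.

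If $\zeta'\le0$, the third inequality of \eqref{triangle} follows from the first
two, because $u\xi'+v\eta'\le v(\xi'+\eta')\le cuv$. So we are counting the
integer solutions of $\xi>\lfloor c\alpha\rfloor$, $\eta>\lfloor c\gamma\rfloor$,
$\xi+\eta\le\lfloor ca\rfloor$. Since $k\ge0$, there are $\binom k2$ of them.

If $\zeta'>0$, the first inequality of \eqref{triangle} follows from the last two.
Indeed, the third one reads
\[
u\zeta'+(v-u)\eta'\le cu(v-u),
\]
which forces $v>u$ and $\eta'<cu$, and then $\xi'=\zeta'+cu-\eta'>0$. So we are
counting the pairs $(\zeta,\eta)\in\Z^2$ that define $N(a,\gamma;u,v-u)$.
\end{proof}

Write again $e=e_{i-1}$ and $b=b_{i-1}$. By \eqref{local}, \eqref{rule} and the two
lemmas, the sum over $\Gamma_i$ telescopes:
\[
\sum_{j\in\Gamma_i}\binom{k_j}2=N(b,0;e,\bb_i-b).
\]
Since $e$ divides $b$, the substitution $\eta=p$, $\xi=q+pb/e$ is a bijection of
$\Z^2$. It turns the inequalities \eqref{triangle} for this type into
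\[
p\ge1,\qquad b\Big(c-\frac pe\Big)<q\le\bb_i\Big(c-\frac pe\Big).
\]
As $\bb_i>b\ge0$, these force $c>p/e$, and hence $q\ge1$. The number of solutions
is therefore
\[
L_c(e_{i-1},\bb_i)-L_c(e_{i-1},n_{i-1}\bb_{i-1}),
\]
where the second term is absent for $i=1$. Summing over $i$ and applying
Theorem~\ref{DOS} finishes the proof. \qed

\subsection{Proof of Theorem \ref{UNO}}

The coefficient of $t^\iota$ in $P_\wp(t)$ is the jump at $c=\iota$ of
$\dim_\C R/\J(\wp^c)$. Likewise, the jumps of $L_c(u,v)$ are the coefficients of
\[
S_{u,v}(t)=\sum_{p,q\ge1}t^{p/u+q/v}.
\]
Theorem~\ref{TRES} therefore says that
\begin{equation}\label{closed}
P_\wp(t)=\sum_{i=1}^{g^*}\Big(S_{e_{i-1},\bb_i}(t)-S_{e_i,n_i\bb_i}(t)\Big)
+S_{e_{g^*},\bb_{g^*+1}}(t).
\end{equation}

It remains to identify the summands. For coprime $u,v$, the $uv$ numbers
\[
\frac pu+\frac qv,\qquad 1\le p\le u,\quad 1\le q\le v,
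\]
are distinct modulo $1$. So they form a system $\Lambda_{u,v}\subset(0,2]$ of
representatives of $\frac1{uv}\Z/\Z$. It contains $2$, hence not $1$. Reducing $p$
modulo $u$ and $q$ modulo $v$ gives
\begin{equation}\label{box}
S_{u,v}(t)=\frac1{(1-t)^2}\sum_{\lambda\in\Lambda_{u,v}}t^\lambda .
\end{equation}

For the last summand of \eqref{closed}, take $u=e_{g^*}$ and $v=\bb_{g^*+1}$, which
are coprime by Lemma~\ref{euclid}. Then $\HH_{g^*+1}=\Lambda_{u,v}+\Z_{\ge0}$, so
$\Omega=\Lambda_{u,v}$. Since
$\frac1{(1-t)^2}=\frac1{1-t}+\frac t{(1-t)^2}$, \eqref{box} is the last term in
the statement.

For $i\le g^*$, take the coprime integers $u=n_i$ and $v=\bb_i/e_i$, and put
$z=t^{1/e_i}$. The $i$th summand of \eqref{closed} is $S_{u,v}(z)-S_{1,uv}(z)$.
The system $\Lambda_{1,uv}$ consists of the representatives in $(1,2]$, so it is
obtained from $\Lambda_{u,v}$ by replacing each $\lambda<1$ with $\lambda+1$. By
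\eqref{box}, the $i$th summand equals
\[
\sum_{\lambda\in\Lambda_{u,v},\ \lambda<1}\frac{z^\lambda-z^{\lambda+1}}{(1-z)^2}
=\sum_{\lambda\in\Lambda_{u,v},\ \lambda<1}\ \sum_{r\ge0}t^{(\lambda+r)/e_i}.
\]
The exponents on the right are pairwise distinct, and they are exactly the
elements of $\HH_i$. Those below $1$ are the ones with $r<e_i$, and replacing $r$
with $r+e_i$ adds $1$ to the exponent. Hence the $i$th summand is
\[
\sum_{\iota\in\HH_i}t^\iota=\frac1{1-t}\sum_{\iota\in\HH_i,\ \iota<1}t^\iota .
\]

This proves the formula for $P_\wp(t)$. The summands of \eqref{closed} have
nonnegative coefficients and supports $\HH_1,\dots,\HH_{g^*+1}$, so $\HH$ is the
union of these sets. \qed

\end{document}
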